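\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\e}{\mathrm e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbf E}
\newcommand{\Iw}{\mathsf I}
\newcommand{\two}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Schmidt's problem for diagonal flows]
{Schmidt's Problem on Successive Minima\\ for Arbitrary Diagonal Flows}
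\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt asked whether one successive minimum of a diagonal lattice
trajectory can tend to zero while the next but one tends to infinity.
We solve the metric form of this problem for every one-parameter diagonal
flow on $\SL_d(\R)/\SL_d(\Z)$ and every pair of non-adjacent minima. We
give explicit Hausdorff and packing dimensions in the expansion metric of
the flow. Such formulae were known for flows with two eigenvalues.

We also prescribe, for all $r$ at once, the proportion of time during which
$r$ minima are small and the others are large, and show that the dimension
is an affine function of these proportions. This is new even for systems of
linear forms, where it concerns ordinary Euclidean dimension. The upper
bounds come from one Margulis function which contracts at the optimal rate
in every maximal cusp.
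\end{abstract}

\maketitle
\tableofcontents

\part{Results}

\section{Introduction}

\subsection{Background and motivation}

Let $d\ge3$, let $X=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular
lattices, and let $\lambda_1(x)\le\dots\le\lambda_d(x)$ be the Euclidean
successive minima of $x\in X$. Fix \emph{weights}
\[
 \eta_1\ge\dots\ge\eta_d,\qquad \eta_1+\dots+\eta_d=0,\qquad \eta_1>0,
\]
and put $g_t=\operatorname{diag}(\e^{\eta_1t},\dots,\e^{\eta_dt})$.
For $2\le k\le d-1$, the trajectory of $x$ is \emph{$k$-singular} if
\[
 \lambda_{k-1}(g_tx)\to0\quad\text{and}\quad
 \lambda_{k+1}(g_tx)\to\infty\qquad\text{as }t\to\infty.
\]
Schmidt \cite{Sch83} conjectured that this behaviour occurs in simultaneous
Diophantine approximation, and Moshchevitin \cite{Mos12} proved it.

The metric theory has been developed for the weights attached to
$m\times n$ matrices, where $m+n=d$:
\begin{equation}\label{eq:standard}
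 \eta_1=\dots=\eta_m=\tfrac1m,\qquad \eta_{m+1}=\dots=\eta_d=-\tfrac1n.
\end{equation}
The dimension of the set of singular matrices, those with
$\lambda_1\to0$, was found in \cite{KKLM17,DFSU24}. Das, Fishman, Simmons
and Urba\'nski also gave a lower bound for the dimension of the set of
$k$-singular matrices and conjectured that it is exact
\cite[Theorem~3.14 and Conjecture~5.1]{DFSU24}. Mirzadeh \cite{Mir26}
recently proved this conjecture. He extended it to the \emph{windows}
$\lambda_a\to0$, $\lambda_{b+1}\to\infty$, and to a prescribed proportion of
time in one window. He reports that Das and Simmons obtained a window
formula independently.

Less is known for general weights. Solan \cite{Sol21} proved a variational
principle for Hausdorff dimension in a metric adapted to the flow. It turns
dimension questions into optimization problems over templates, and he
applied it to divergent trajectories. Mor \cite{Mor23a,Mor23b} bounded the
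entropy in each maximal cusp region of $X$, choosing a separate linear
functional for each region. We study the following question:
\[
 \text{For arbitrary $g_t$, how large is the set where
 $\lambda_a\to0$ and $\lambda_{b+1}\to\infty$?}
\]
Bounds for the separate cusps do not answer it. A trajectory may go deep
into one cusp and return through another. The correction terms attached to
the two cusps then fail to cancel.

\subsection{The main theorem}

Let $H$ be the group of matrices $w$ with $w_{ij}=\delta_{ij}$ whenever
$\eta_i\le\eta_j$. This is the subgroup expanded by $g_t$. Put
\[
 h:=\sum_{i<j}(\eta_i-\eta_j),\qquad
 |w|_\eta:=\max_{\eta_i>\eta_j}|w_{ij}|^{1/(\eta_i-\eta_j)}.
\]
The \emph{expansion metric} is the quasi-metric $|uv^{-1}|_\eta$ on $H$.
Conjugation by $g_t$ multiplies it by $\e^t$, and up to constants it is the
one used in \cite{Sol21}. We write $\dim^\eta_H$ and $\dim^\eta_P$ for the
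corresponding Hausdorff and packing dimensions. The group $H$ has dimension
$h$, the maximal entropy of the flow.

Put $\Omega_j:=\eta_1+\dots+\eta_j$, so that $\Omega_0=\Omega_d=0$ and
$\Omega_j>0$ otherwise. For $1\le r\le d/2$, define
\begin{equation}\label{eq:cr}
 c_r=c_{d-r}:=\max_{0\le s\le d-2r+2}
 \bigl(\Omega_s+\Omega_{s+2}+\dots+\Omega_{s+2r-2}\bigr),
\end{equation}
and set $c_0=c_d=0$. The numbers $h-c_r$ are Mor's upper bounds for the
entropy in the maximal cusps \cite[\S1.4]{Mor23b}. For $x\in X$, let
\[
 \cS_{a,b}(x):=\{u\in H:\ \lambda_a(g_tux)\to0,\
 \lambda_{b+1}(g_tux)\to\infty\}.
\]

\begin{thm}\label{thm:main}
For all weights, every $x\in X$, and all $1\le a<b\le d-1$,
\[
 \dim^\eta_H\cS_{a,b}(x)=\dim^\eta_P\cS_{a,b}(x)=h-\min\{c_a,c_b\}.
\]
In particular, the $k$-singular trajectories have dimension
$h-\min\{c_{k-1},c_k\}$.
\end{thm}

For example, the weights $(2,1,0,-1,-2)$ give $h=20$, $c_1=c_4=3$ and
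$c_2=c_3=5$. The divergent trajectories have dimension $17$, and the
$3$-singular ones have dimension $15$.

\begin{rem}
The condition $a<b$ is necessary: for $a=b$ the answer is different already
for the weights \eqref{eq:standard}, by \cite[Theorem~1.2]{Mir26}. The
choice of metric also matters. For flows with two eigenvalues our theorems
give the Euclidean dimensions exactly. For other flows they give only the
Euclidean bounds of Corollary~\ref{cor:euclid}.
\end{rem}

\subsection{Escape of mass by rank}

For $1\le a\le b\le d-1$ and $x\in X$, put
\[
 \mathsf p_{a,b}(x):=\lim_{R\to\infty}\liminf_{T\to\infty}\frac1T
 \bigl|\{t\in[0,T]:\lambda_a(g_tx)<\e^{-R},\
 \lambda_{b+1}(g_tx)>\e^R\}\bigr|,
\]
and write $\mathsf p_r:=\mathsf p_{r,r}$. Thus $\mathsf p_r$ measures the
mass which escapes with $r$ small and $d-r$ large minima.

\begin{thm}\label{thm:ranks}
Let $p_1,\dots,p_{d-1}\ge0$ satisfy $\sum_rp_r\le1$. For all weights and
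every $x\in X$, both of the sets
\[
 \{u\in H:\mathsf p_r(ux)=p_r\ \text{for all }r\},\qquad
 \{u\in H:\mathsf p_r(ux)\ge p_r\ \text{for all }r\}
\]
have Hausdorff and packing dimension
\[
 h-\sum_{r=1}^{d-1}p_rc_r
\]
in the expansion metric.
\end{thm}

So a unit of time in the $r$-th cusp costs exactly $c_r$, and nothing can be
saved by passing from one cusp to another.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

For the upper bound we use an integral inequality, as in
\cite{EMM98,KKLM17}. The logarithm of our height function is, up to a
bounded error, a piecewise linear function of all the logarithmic minima.
Its coefficients change when a minimum crosses $1$. Mirzadeh \cite{Mir26}
uses a potential of this kind on templates for the weights
\eqref{eq:standard}, with coefficients fitted to one window.

We choose the coefficients from two nested families of intervals of
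integers. Harish-Chandra's estimate for spherical functions is invariant
under permutations, so it sees the intervals and ignores the order of their
elements. We use this freedom to join the optimal linear functions for all
ranks into one continuous function. This is possible because the optimal
exponents for consecutive ranks differ by at most one
(Lemma~\ref{lem:constants}).

For the lower bound we prescribe a sequence of rational coordinate flags.
We construct a tree of pseudo-trajectories which respect them, and shadow
these by true trajectories. This is a weak form of the lower bounds in the
variational principles of \cite{DFSU24,Sol21}. Since we let errors
accumulate, it has a short direct proof. It remains to design a cycle which
spends nearly all its time at the best rank and never leaves the window.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:app} lists consequences of the two theorems.
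Section~\ref{sec:estimates} states the general estimates, and
Section~\ref{sec:constants} studies the numbers $c_r$. The estimates are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.
Section~\ref{sec:proofs} deduces the theorems and their corollaries.
Section~\ref{sec:open} contains two questions.

\medskip
\noindent\textbf{Conventions.}
Constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on the weights. We
use without comment Minkowski's second theorem, the existence of reduced
bases, and the relation $\lambda_i(x^*)\lambda_{d+1-i}(x)\asymp1$ for the
dual lattice $x^*$; see \cite{Cas59}. For $E\subseteq\{1,\dots,d\}$, we
write $E^c$ for its complement and put $\eta(E)=\sum_{i\in E}\eta_i$. We
also put $y_+=\max\{y,0\}$.

Let $B_t:=\{w\in H:|w|_\eta\le\e^{-t}\}=g_{-t}B_0g_t$. The balls of radius
$\e^{-t}$ are the sets $B_tu$. We normalize Haar measure so that $B_t$ has
measure $\e^{-ht}$, and fix $t_*>0$ such that
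$B_t^{\pm1}B_t^{\pm1}\subseteq B_{t-t_*}$ for all $t$ and all signs.

\section{Applications}\label{sec:app}

\subsection{Systems of linear forms}

For the weights \eqref{eq:standard}, the group $H$ consists of the matrices
$u_A=\left(\begin{smallmatrix}I_m&A\\0&I_n\end{smallmatrix}\right)$, and
the expansion metric is a power of the distance between the matrices $A$.
Theorem~\ref{thm:main} then recovers the dimension formula of
\cite[Theorem~1.1]{Mir26}. The next statement goes beyond
\cite[Theorem~1.3]{Mir26}, where a single frequency is prescribed. Braces
denote fractional parts.

\begin{cor}\label{cor:matrices}
Let $p_r\ge0$ and $\sum_rp_r\le1$. The set of real $m\times n$ matrices $A$
with $\mathsf p_r(u_A\Z^d)=p_r$ for all $r$ has Euclidean Hausdorff and
packing dimension
\[
 mn-\sum_{r=1}^{d-1}p_r\left(\frac{mn\,r(d-r)}{d^2}
 +\Bigl\{\frac{rm}d\Bigr\}\Bigl\{\frac{rn}d\Bigr\}\right).
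\]
\end{cor}

\subsection{Windows on average}

\begin{cor}\label{cor:average}
Let $1\le a\le b\le d-1$ and $0\le p\le1$. For all weights and every
$x\in X$, the set $\{u\in H:\mathsf p_{a,b}(ux)\ge p\}$ has Hausdorff and
packing dimension $h-p\min\{c_a,c_b\}$ in the expansion metric.
\end{cor}

\subsection{Euclidean dimension}

Let $\alpha_{\min}$ and $\alpha_{\max}$ be the least and the greatest of
the positive differences $\eta_i-\eta_j$.

\begin{cor}\label{cor:euclid}
Let $1\le a<b\le d-1$ and $c=\min\{c_a,c_b\}$. The Euclidean Hausdorff and
packing dimensions of $\cS_{a,b}(x)$ lie between
$\dim H-c/\alpha_{\min}$ and $\dim H-c/\alpha_{\max}$.
\end{cor}

\section*{Glossary of Notation}

\begin{center}\small
\begin{tabular}{lll}
\toprule
\textsc{Notation}&\textsc{Meaning}&\textsc{Reference}\\
\midrule
$H$, $h$, $B_t$&Expanded group, its dimension, its balls&\S1\\
$c_r$&Cost of the $r$-th cusp&\eqref{eq:cr}\\
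$\kappa_R(x)$&Least cost of a rank compatible with $x$&\eqref{eq:kappa}\\
$c(\bE)$, $c(E)$&Cost of an ordered partition, of a set&\eqref{eq:cost}\\
$\gamma_r$&Optimal exponent at rank $r$&\S\ref{sec:constants}\\
$\Psi$&Contraction rate of an integral&\eqref{eq:Psi}\\
$\Phi$, $W_T$&Potential and height function&\S\ref{sec:upper}\\
$\two E$&Configuration with blocks $E$, $E^c$&\S\ref{sec:proofs}\\
\bottomrule
\end{tabular}
\end{center}

\part{Proofs}

\section{The upper and lower estimates}\label{sec:estimates}

Set $\lambda_0=0$ and $\lambda_{d+1}=\infty$. For $R>0$, define
\begin{equation}\label{eq:kappa}
 \kappa_R(x):=\min\{c_r:\ 0\le r\le d,\ \lambda_r(x)\le\e^R,\
 \lambda_{r+1}(x)\ge\e^{-R}\}.
\end{equation}
It is immediate that
\begin{equation}\label{eq:kappa-monotone}
 \kappa_{R+s}(gx)\le\kappa_R(x)\qquad\text{whenever }\|g^{\pm1}\|\le\e^s.
\end{equation}

\begin{prop}[Upper estimate]\label{prop:upper}
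Let $x\in X$ and $\theta\ge0$. Let $Z\subseteq H$ be a nonempty set such
that
\[
 \liminf_{t\to\infty}\frac1t\int_0^t\kappa_R(g_sux)\,ds\ge\theta
\]
for all $u\in Z$ and $R>0$. Then $\dim_P^\eta Z\le h-\theta$.
\end{prop}

A \emph{configuration} is an ordered partition $\bE=(E_1,\dots,E_\ell)$ of
$\{1,\dots,d\}$ into nonempty \emph{blocks}, together with \emph{heights}
$y_1\le\dots\le y_\ell$ such that $\sum_s|E_s|y_s=0$. The \emph{trivial}
configuration has one block. The \emph{cost} is
\begin{equation}\label{eq:cost}
 c(\bE):=\sum_{s<s'}\ \sum_{j\in E_s,\ i\in E_{s'}}(\eta_i-\eta_j)_+,
\end{equation}
and we abbreviate $c(E):=c(E,E^c)$. We allow two \emph{moves}:
\begin{itemize}
\item \emph{Regrouping}: one or more consecutive blocks of the same height
are replaced by any ordered partition of their union, all at that height.
\item \emph{Exchange}: an index $j$ changes places with an index $i$ from a
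later block, provided that $\eta_i\ge\eta_j$. The heights of the blocks are
kept.
\end{itemize}

\begin{defn}
A \emph{schedule} consists of times $0=t_0<t_1<\cdots$ and, on each
\emph{step} $[t_n,t_{n+1}]$, a family of configurations with a fixed
partition $\bE^n$. During a step, the height of a block $E$ is affine with
slope $\eta(E)/|E|$. The configuration at the start of a step is obtained
by finitely many moves from the one at the end of the previous step, or from
the trivial one if $n=0$.
\end{defn}

Let $f_1(t)\le\dots\le f_d(t)$ be the heights at time $t$, each repeated
according to the size of its block. The cost of a step is
$c(\bE^n)(t_{n+1}-t_n)$.

\begin{prop}[Lower estimate]\label{prop:lower}
There is $\tau_0\ge2$ with the following property. Suppose that a schedule
has all steps of length at least $\tau_0$, and that
\[
 \frac{t_{n+1}}{t_n}\to1,\qquad \frac{n^2}{t_n}\to0,\qquad
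 \frac1{t_n}\sum_{j<n}c(\bE^j)(t_{j+1}-t_j)\to\theta.
\]
Then for every $x\in X$ there is a Borel probability measure $\nu$ on $H$
such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $\nu$-almost every $u$, all $i$ and $n$, and all
$t\in[t_n,t_{n+1}]$,
\[
 |\log\lambda_i(g_tux)-f_i(t)|\ll_x(n+1)\log t_{n+1};
\]
\item every set $Z$ with $\dim_H^\eta Z<h-\theta$ is $\nu$-null.
\end{enumerate}
\end{prop}

\section{The constants \texorpdfstring{$c_r$}{cr}}\label{sec:constants}

For $1\le r\le d/2$ and $1\le s\le d-2r+2$, put
\[
 P_{r,s}:=\{s,s+2,\dots,s+2r-2\}.
\]
Since the weights decrease,
\[
 \eta(P_{r,1})\ge\tfrac12\Omega_{2r}\ge0,\qquad
 \eta(P_{r,d-2r+2})\le-\tfrac12\Omega_{d-2r}\le0.
\]
Let $s_r$ be the largest $s\le d-2r+1$ with $\eta(P_{r,s})\ge0$. Then
\begin{equation}\label{eq:sr}
 \eta(P_{r,s_r+1})\le0\le\eta(P_{r,s_r}).
\end{equation}
Passing from $s-1$ to $s$ changes the sum in \eqref{eq:cr} by
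$\eta(P_{r,s})$, which is non-increasing in $s$. Hence
\begin{equation}\label{eq:cr-attained}
 c_r=\sum_{j\in P_{r,s_r}}\Omega_j.
\end{equation}
Define
\[
 \gamma_r:=s_r+r-1,\qquad\gamma_{d-r}:=d-\gamma_r.
\]
These integers are positive. The two definitions agree when $r=d/2$,
because then $s_r=1$.

\begin{lem}\label{lem:constants}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\gamma_r-\gamma_{r-1}|\le1$ for $2\le r\le d-1$.
\item $\min_{a\le r\le b}c_r=\min\{c_a,c_b\}>0$ for
$1\le a\le b\le d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2\le r\le d/2$. A nonnegative sum stays nonnegative when its least
term is removed, so $s_{r-1}\ge s_r$. It also stays nonnegative when we add
a term at least as large as all the others, so $s_r\ge s_{r-1}-2$. This
proves (i) for such $r$, and by symmetry for $r\ge d/2+1$. In the remaining
case $d=2r-1$, the numbers $\gamma_{r-1}$ and $\gamma_r$ are $r-1$ and $r$
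in some order.

Again let $2\le r\le d/2$. The progression $P_{r-1,s_{r-1}}$ can be extended
by one term inside $[0,d]$: to the left if $s_{r-1}\ge2$, and to the right
otherwise. Thus $c_{r-1}\le c_r$. Since $c_1>0$ and $c_r=c_{d-r}$, part (ii)
follows.
\end{proof}

\begin{lem}\label{lem:optimal}
For each $1\le r\le d-1$, at least one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item There are sets $E^-,E^+$ of size $r$, differing in one element, with
$\eta(E^-)<0<\eta(E^+)$ and $c(E^\pm)=c_r-\gamma_r\eta(E^\pm)$.
\item There is a set $E^0$ of size $r$ with $\eta(E^0)=0$ and $c(E^0)=c_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $r\le d/2$. For $E=\{l_0<\dots<l_{r-1}\}$ we have
\[
 c(E)=\sum_k(\Omega_{l_k}-l_k\eta_{l_k})
 -\sum_{k<k'}(\eta_{l_k}-\eta_{l_{k'}}),
\]
and therefore
\[
 c(E)+\gamma_r\eta(E)
 =\sum_{k=0}^{r-1}\bigl(\Omega_{l_k}+(s_r+2k-l_k)\eta_{l_k}\bigr).
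\]
If $l_k\in\{s_r+2k,s_r+2k+1\}$, the $k$-th term equals $\Omega_{s_r+2k}$.
When this holds for all $k$, the sum is $c_r$ by \eqref{eq:cr-attained}.
Pass from $P_{r,s_r+1}$ to $P_{r,s_r}$ by changing one $l_k$ at a time. By
\eqref{eq:sr}, $\eta(E)$ either vanishes at some point or jumps from a
negative to a positive value.

For $r>d/2$, take complements and use $c(E^c)=c(E)+d\,\eta(E)$.
\end{proof}

\section{The upper construction: proof of Proposition~\ref{prop:upper}}
\label{sec:upper}

\subsection{An integral over flags}

Let $H^-$ be the transpose of $H$, and let $H^0$ be the centralizer of the
flow. Multiplication is a diffeomorphism from $H^-\times H^0\times H$ onto
an open subset of $\SL_d(\R)$, which we call the \emph{big cell}. Define the
Iwasawa projection $\Iw(g)\in\R^d$ by
\[
 \Iw_1(g)+\dots+\Iw_l(g)=\log\|ge_1\wedge\dots\wedge ge_l\|,
 \qquad1\le l\le d.
\]
Put $\iota:=(1,2,\dots,d)$. For $\mu\in\R^d$, let
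\begin{equation}\label{eq:Psi}
 \Psi(\mu):=\min_\sigma\sum_i\mu_i\eta_{\sigma(i)}-\sum_ii\,\eta_i,
\end{equation}
where $\sigma$ runs over all permutations.

\begin{lem}\label{lem:spherical}
There is $M=M(d)$ such that, for every compact $B\subset H$, every
$\mu\in\R^d$, every $o\in\SO(d)$ and every $T\ge1$,
\[
 \int_B\e^{(\iota-\mu)\cdot\Iw(g_Tuo)}\,du
 \ll_{B,\mu}T^M\e^{-T\Psi(\mu)}.
\]
\end{lem}

\begin{proof}
Put $\rho_i=(d+1)/2-i$. Harish-Chandra's estimates for spherical functions
\cite[Proposition~7.15]{Kna86} give, for every $\zeta\in\R^d$,
\[
 \int_{\SO(d)}\e^{(\zeta-\rho)\cdot\Iw(g_To')}\,do'
 \ll T^M\exp\Bigl(T\max_\sigma\sum_i\zeta_i\eta_{\sigma(i)}
 -T\rho\cdot\eta\Bigr).
\]
For $\zeta=\rho+\iota-\mu$ the exponent is $-T\Psi(\mu)$. It remains to
compare the two integrals.

Let $\mathcal P$ be a compact neighbourhood of the identity in $H^-H^0$.
The conjugates $g_Tpg_{-T}$ with $p\in\mathcal P$ are bounded, so
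$\Iw(g_Tpuo)=\Iw(g_Tuo)+O(1)$. The integral in the lemma is therefore at
most a constant times the integral of $\e^{(\iota-\mu)\cdot\Iw(g_Tg)}$ over
the compact set $\mathcal PB\SO(d)$. Each $g$ in this set has the form
$o'p'$, with $o'\in\SO(d)$ and $p'$ in a compact set of upper triangular
matrices. Since $\Iw(g_To'p')=\Iw(g_To')+\Iw(p')$, integration in Iwasawa
coordinates finishes the proof.
\end{proof}

\subsection{The potential}

For $1\le r\le d-1$, we construct intervals of integers $I_r^-$ and
$I_r^+$, of sizes $r$ and $d-r$, such that
\begin{equation}\label{eq:offset}
 \max I_r^--\min I_r^++1=\gamma_r.
\end{equation}
Start with $I_1^-=\{\gamma_1\}$ and $I_1^+=\{1,\dots,d-1\}$. Obtain $I_r^-$
from $I_{r-1}^-$ by adding a point $\mu_r^-$: on the right if
$\gamma_r>\gamma_{r-1}$, and on the left otherwise. Obtain $I_r^+$ from
$I_{r-1}^+$ by removing an endpoint $\mu_r^+$: the left one if
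$\gamma_r<\gamma_{r-1}$, and the right one otherwise. By
Lemma~\ref{lem:constants}(i), this preserves \eqref{eq:offset}.

Put $\mu_1^-=\gamma_1$, and let $\mu_d^+$ be the only element of
$I_{d-1}^+$. The vector
\[
 \mu^{r}:=(\mu_1^-,\dots,\mu_r^-,\mu_{r+1}^+,\dots,\mu_d^+)
\]
lists first the elements of $I_r^-$ and then those of $I_r^+$. For
$z_1\le\dots\le z_d$ with sum zero, define the continuous function
\[
 \Phi(z):=\sum_{z_i<0}(i-\mu_i^-)z_i+\sum_{z_i>0}(i-\mu_i^+)z_i.
\]
Thus $\Phi(z)=(\iota-\mu^r)\cdot z$ whenever $z_r\le0\le z_{r+1}$.

A set $J\subseteq\{1,\dots,d-1\}$ cuts $\{1,\dots,d\}$ into intervals, with
a cut after each $l\in J$. For $r\in J$, define $\mu^{r,J}$ by requiring
$\iota-\mu^{r,J}$ to equal, on each interval, the average of $\iota-\mu^r$
over that interval.

\begin{lem}\label{lem:potential}
One has $\Phi\ge0$. Moreover, $\Psi(\mu^{r,J})\ge c_r$ whenever $r\in J$.
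\end{lem}

\begin{proof}
Suppose that $z_r\le0\le z_{r+1}$. Sort the first $r$ and the last $d-r$
entries of $\mu^r$ in increasing order. This can only increase
$\mu^r\cdot z$. By \eqref{eq:offset},
\[
 \Phi(z)\ge(1-\min I_r^-)\sum_{i\le r}z_i+(r+1-\min I_r^+)\sum_{i>r}z_i
 =\gamma_r\sum_i(-z_i)_+\ge0.
\]

Next we show that $\Psi(\mu^r)=c_r$. Put $r'=\min\{r,d-r\}$ and
$s=s_{r'}$. By \eqref{eq:offset}, after a common translation the two
intervals $I_r^\pm$ are $\{1,\dots,d-r'\}$ and its subinterval
$\{s,\dots,s+r'-1\}$. Let $\mu_1^*\le\dots\le\mu_d^*$ be the entries of
$\mu^r$. Then $\mu_{j+1}^*-\mu_j^*$ is $0$ for $j\in P_{r',s}$ and is $1$
otherwise. The rearrangement inequality and summation by parts give
\[
 \Psi(\mu^r)=\sum_j(\mu_j^*-j)\eta_j
 =\sum_{j<d}(1-\mu_{j+1}^*+\mu_j^*)\Omega_j=c_r.
\]

Finally, consider one interval of the partition given by $J$. On it,
$\mu^{r,J}$ is an arithmetic progression with difference one. Since
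$r\in J$, the entries of $\mu^r$ on it are distinct integers, and they have
the same mean. Their increasing rearrangement minus $\mu^{r,J}$ is therefore
non-decreasing with sum zero. Its scalar product with any non-increasing
sequence is at most zero. In a minimizing permutation for
$\Psi(\mu^{r,J})$, the weights are non-increasing on each interval. Hence
$\Psi(\mu^{r,J})\ge\Psi(\mu^r)$.
\end{proof}

\subsection{The height function}

Let $Y_l(x)$ be the logarithm of the least covolume of a rank $l$
sublattice of $x$. Then
\begin{equation}\label{eq:Y}
 Y_l(x)=\sum_{i\le l}\log\lambda_i(x)+O(1).
\end{equation}
Let $T\ge1$ and $R=C_1T$, where $C_1$ is a large constant. For
$Y\in\R^{d-1}$, put $Y_0=Y_d=0$ and take the greatest convex minorant of
\[
 l\longmapsto Y_l+R\,l(d-l),\qquad l=0,\dots,d.
\]
The quadratic term plays the same role as in \cite{EMM98}. Let
$z_1(Y)\le\dots\le z_d(Y)$ be the slopes of the minorant, and define
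\[
 W_T(x):=\exp\Phi\bigl(z(Y(x))\bigr)\ge1.
\]

\begin{lem}\label{lem:margulis}
Let $B=B_0^{-1}B_0$. If $C_1$ is large enough, there are $C,C_2>0$ such
that, for all $T\ge1$ and $x\in X$,
\[
 \int_BW_T(g_Tux)\,du\le CT^M\exp\bigl(-T\kappa_{C_2T}(x)\bigr)W_T(x).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the linear pieces.}
Partition $\R^{d-1}$ according to the set $J=\{l:z_l<z_{l+1}\}$ and the
signs of the $z_i$. Call the closures of the parts with nonempty interior
\emph{pieces}. These finitely many polyhedra cover $\R^{d-1}$.

If $J=\varnothing$, then $z=0$ on the piece. Otherwise, on each interval
$(l,l']$ cut out by $J$, the coordinates $z_i$ equal $(Y_{l'}-Y_l)/(l'-l)$
plus a constant. None of them vanishes identically, so there is $r\in J$
with $z_r\le0\le z_{r+1}$ on the piece. The linear part of $\Phi\circ z$
there is
\begin{equation}\label{eq:linear-part}
 Y\longmapsto\sum_i(i-\mu_i^{r,J})(Y_i-Y_{i-1}).
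\end{equation}
It involves only the coordinates $Y_l$ with $l\in J$.

\smallskip
\noindent\emph{Step 2: the pieces which can be reached.}
Let $u\in B$. By \eqref{eq:Y}, every $Y$ on the segment from $Y(x)$ to
$Y(g_Tux)$ satisfies
\begin{equation}\label{eq:segment}
 \Bigl|Y_l-\sum_{i\le l}\log\lambda_i(x)\Bigr|\le C_0T,
\end{equation}
with $C_0$ independent of $C_1$. The sums in \eqref{eq:segment} form a
convex sequence, and taking the convex minorant does not increase distances
in the supremum norm. Hence $|z_i(Y)-\log\lambda_i(x)|\le C_2T$ for a
suitable $C_2$.

Consider a piece meeting the segment. By \eqref{eq:kappa}, we have
$\kappa_{C_2T}(x)=0$ if $J=\varnothing$, and $\kappa_{C_2T}(x)\le c_r$
otherwise. For $l\in J$, the minorant has a vertex at $l$, so
$Y_{l-1}-2Y_l+Y_{l+1}\ge2R$ on the piece. If $C_1\ge4C_0$, then
\eqref{eq:segment} gives
\[
 J\subseteq J_x:=\{l:\lambda_{l+1}(x)\ge\e^R\lambda_l(x)\}.
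\]

\smallskip
\noindent\emph{Step 3: a common flag.}
For $l\in J_x$, let $\Delta_l$ be the primitive sublattice of $x$ in the
span of its vectors of length at most $\lambda_l(x)$. Its covolume is
$\asymp\lambda_1\cdots\lambda_l$. A rank $l$ sublattice with a different
span has covolume $\gg\lambda_1\cdots\lambda_{l-1}\lambda_{l+1}$; compare
\cite[Lemma~6.3]{KN26}. The map $g_Tu$ changes covolumes by a factor
$\e^{O(T)}$. So for $C_1$ large, $\Delta_l$ realizes $Y_l(x)$ and
$g_Tu\Delta_l$ realizes $Y_l(g_Tux)$.

The $\Delta_l$ are nested. Choose $o\in\SO(d)$, depending only on $x$, such
that $oe_1,\dots,oe_l$ span the same space as $\Delta_l$ for all
$l\in J_x$. For these $l$,
\[
 Y_l(g_Tux)-Y_l(x)=\sum_{i\le l}\Iw_i(g_Tuo).
\]

The increment of a continuous piecewise affine function along a segment is
a convex combination of the increments of its linear parts. By
\eqref{eq:linear-part} and Step~2,
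\[
 \frac{W_T(g_Tux)}{W_T(x)}
 \le\mathbf 1_{\{\kappa_{C_2T}(x)=0\}}
 +\sum_{(r,J)}\e^{(\iota-\mu^{r,J})\cdot\Iw(g_Tuo)},
\]
where the sum is over the pairs with $r\in J$ and
$c_r\ge\kappa_{C_2T}(x)$. Now apply Lemmas~\ref{lem:spherical}
and~\ref{lem:potential}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $T\ge1$. For $u_0,\dots,u_{N-1}\in B$, put $x_0=x$ and
$x_{n+1}=g_Tu_nx_n$. Iterating Lemma~\ref{lem:margulis} and using
$W_T\ge1$, we get
\[
 \int_{B^N}\exp\Bigl(T\sum_{n<N}\kappa_{C_2T}(x_n)\Bigr)
 du_0\cdots du_{N-1}\le(CT^M)^NW_T(x).
\]
Substitute $u_n=(g_{-T}w_{n+1}g_T)^{-1}w_n$, where
$w_0,\dots,w_{N-1}\in B_0$ and $w_N=I$. This is a measure-preserving
injection of $B_0^N$ into $B^N$, and $w_nx_n=g_{nT}w_0x$ by induction. By
\eqref{eq:kappa-monotone}, for some constant $C_3$,
\begin{equation}\label{eq:moment}
 \int_{B_0}\exp\Bigl(\int_0^{NT}\kappa_{C_3T}(g_tux)\,dt\Bigr)du
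 \le(CT^M)^NW_T(x).
\end{equation}

Countably many right translates of $B_{t_*}$ cover $H$. After changing $x$,
we may thus assume that $Z\subseteq B_{t_*}$. Fix $\varepsilon>0$ and a
large constant $C_4$. The set $Z$ is the union over $N_0$ of the sets
$Z_{N_0}$ of those $u\in Z$ for which
\[
 \int_0^{NT}\kappa_{C_4T}(g_tux)\,dt\ge(\theta-\varepsilon)NT
 \qquad\text{for all }N\ge N_0.
\]
For large $N$, the neighbourhood $B_{NT}Z_{N_0}$ lies in $B_0$. By
\eqref{eq:kappa-monotone}, the same inequality for this $N$ holds on it with
$C_3$ in place of $C_4$. By \eqref{eq:moment}, its measure is at most
$(CT^M)^N\e^{-(\theta-\varepsilon)NT}W_T(x)$. So the upper box dimension of
a nonempty $Z_{N_0}$ is at most
\[
 h-\theta+\varepsilon+T^{-1}\log(CT^M).
\]
The same bound holds for $\dim_P^\eta Z$. Let $T\to\infty$ and
$\varepsilon\to0$.
\end{proof}

\section{The lower construction: proof of Proposition~\ref{prop:lower}}
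\label{sec:lower}

\subsection{Adapted lattices}

Given a configuration, let $V_s$ be the span of the $e_i$ with
$i\in E_1\cup\dots\cup E_s$, and let $V_0=0$. Call a lattice $x$
\emph{$L$-adapted} if, for every $s$, the group $x\cap V_s$ is a lattice in
$V_s$ and all successive minima of the \emph{graded lattice}
\[
 (x\cap V_s)/(x\cap V_{s-1})\subset V_s/V_{s-1}=\R^{E_s}
\]
lie in $[\e^{y_s-L},\e^{y_s+L}]$. In that case
\begin{equation}\label{eq:adapted}
 |\log\lambda_i(x)-f_i|\le L+O(1),\qquad1\le i\le d.
\end{equation}
Indeed, since the heights increase, a lattice vector outside $V_{s-1}$ has
length at least $\e^{y_s-L}$. Conversely, lift independent short vectors
from the $s$-th graded lattice and reduce them modulo those already found in
$V_{s-1}$. By induction, $V_s$ is spanned by lattice vectors of length
$\ll\e^{y_s+L}$.

\begin{lem}\label{lem:moves}
There is a compact subset $\cQ$ of the big cell with the following property.
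Suppose that $x$ is $L$-adapted to a configuration, and that a second
configuration is obtained from it by finitely many moves. Then $qx$ is
$(L+O(1))$-adapted to the second configuration for some $q\in\cQ$.
\end{lem}

\begin{proof}
For an exchange of $j$ with $i$, take $q=(I-e_{ji})(I+e_{ij})$, where
$e_{ij}$ is a matrix unit. It lies in $H^-H$ if $\eta_i>\eta_j$, and in
$H^0$ if $\eta_i=\eta_j$. Since $qe_j=e_i$ and $qe_i=e_i-e_j$, it maps the
old flag to the new one. It distorts the graded lattices by a bounded
factor.

For merging consecutive blocks of equal height, take $q=I$ and argue as for
\eqref{eq:adapted}.

Next we split a block $E$ into singletons, ordered by increasing weight.
Take a reduced basis of its graded lattice. Its vectors have lengths
comparable to the minima. After normalization to length one, they form a
matrix $\mathsf M$ with $|\det\mathsf M|\gg1$. Order the rows by increasing
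weight. By Laplace expansion, we can order the columns so that all leading
principal minors have absolute value $\gg1$. Then
$\mathsf M=\mathsf L\mathsf U$, with $\mathsf L$ unit lower triangular,
$\mathsf U$ upper triangular, and $\mathsf L^{\pm1},\mathsf U^{\pm1}$
bounded. Let $q$ act as $\mathsf L^{-1}$ on $\R^E$ and fix the other basis
vectors. It lies in a compact subset of $H^0H$ and has the required effect.

Every regrouping is a combination of merging, splitting and exchanges.
There are finitely many ordered partitions, so boundedly many operations
always suffice. To compose two of them, use $q_2g_\tau q_1g_{-\tau}$ with a
large constant $\tau$, choosing each $q_j$ for the lattice to which it is
applied. The factors $g_{\pm\tau}$ preserve coordinate flags and increase
$L$ by $O(\tau)$. The $H^-$-component of $g_\tau q_1g_{-\tau}$ is close to
the identity. Since the big cell is open and right invariant under $H^0H$,
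the product lies in a fixed compact subset of it.
\end{proof}

Fix $t^*$ so large that the compact set $\cQ':=B_{t^*}\cQ$ lies in the big
cell. Let $U_{\bE}\subseteq H$ be the stabilizer of the flag $(V_s)$. Its
free entries are the $w_{ij}$ with $\eta_i>\eta_j$ for which the block of
$i$ is not later than that of $j$. So its Haar measure satisfies
\begin{equation}\label{eq:volume}
 \operatorname{vol}(U_{\bE}\cap B_t)\asymp\e^{-(h-c(\bE))t},\qquad t\in\R.
\end{equation}

We use the following case of quantitative non-divergence \cite{KM98}, in the
form given by \cite[Theorem~2.2]{Kle08}. Let $\psi$ be a polynomial map from
$\R^N$ to $\operatorname{GL}_k(\R)$, let $\mathcal B$ be a box, and let
$0<\beta\le1$. Suppose that, for every $l$ and every rank $l$ sublattice
$\Delta\subseteq\Z^k$, the covolume of $\psi(\cdot)\Delta$ is at least
$\beta^l$ somewhere on $\mathcal B$. Then
$\lambda_1(\psi(\cdot)\Z^k)<\varepsilon\beta$ on a proportion
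$O(\varepsilon^\alpha)$ of $\mathcal B$. Here $\alpha>0$ and the implied
constant depend only on $N$, $k$ and the degree of $\psi$.

\begin{lem}\label{lem:cruise}
Let $x$ be $L$-adapted to the configuration at the start of a step with
partition $\bE$ and length $\tau\ge2$. For at least half of the
$w\in U_{\bE}\cap B_{t^*}$, in measure, the following holds. For every
$t\in[0,\tau]$, the lattice $g_twx$ is $(L+O(\log\tau))$-adapted to the
configuration reached after time $t$.
\end{lem}

\begin{proof}
The flag is preserved, so consider one block $E$. The map $g_tw$ acts on the
graded space $\R^E$ as $\e^{t\eta(E)/|E|}g_t'w'$. Here $g_t'$ is a diagonal
flow in $\SL(\R^E)$, possibly trivial, and $w'$ is uniformly distributed in
a fixed box in its expanded group $H'$. The scalar factor accounts for the
change of height. We claim that
\begin{equation}\label{eq:expansion}
 \sup_{w'}\|g_t'w'\omega\|\gg\|\omega\|
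 \qquad\text{for }t\ge0,\ \omega\in\textstyle\bigwedge^l\R^E.
\end{equation}

The argument is standard; compare \cite{Sha96}. An $H'$-fixed eigenvector of
negative weight would generate a subrepresentation with only negative
weights. This is impossible, since $\SL(\R^E)$ acts on it with determinant
one. So the $H'$-fixed vectors lie in the sum of the nonnegative weight
spaces. Let $\pi$ be the projection onto that sum. For $\omega\ne0$, the
span of $H'\omega$ contains a nonzero fixed vector, because $H'$ is
unipotent. Hence the polynomial $w'\mapsto\pi(w'\omega)$ is nonzero, and
$\sup_{w'}\|\pi(w'\omega)\|$ is a norm. This proves \eqref{eq:expansion}.

Let $x'$ be the graded lattice divided by $\e^y$, where $y$ is the initial
height of $E$. Its rank $l$ sublattices have covolume $\gg\e^{-lL}$. Apply
non-divergence with $\beta\asymp\e^{-L}$. For each $t$, we get
$\lambda_1(g_t'w'x')\ge\varepsilon\e^{-L}$ outside a proportion
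$O(\varepsilon^\alpha)$ of the $w'$. The same argument for the dual lattice
bounds the last minimum by $O(\varepsilon^{-1}\e^L)$. Take
$\varepsilon=\tau^{-C}$ with $C$ large, and sum over the blocks and the
integers $t\le\tau$. Intermediate times cost a bounded factor.
\end{proof}

\subsection{Shadowing}

Write $\tau_n=t_{n+1}-t_n$.

\begin{lem}\label{lem:shadow}
There are $\tau_0\ge2$ and $C_5$ with the following property. Suppose that
$\tau_n\ge\tau_0$ and $q_n'\in\cQ'$ for all $n$. Put $G_0=I$ and
$G_{n+1}=g_{\tau_n}q_n'G_n$. Then there is $u\in H$, depending measurably on
$(q_n')$, such that
\[
 \bigl\|\bigl(g_tu\,(g_{t-t_n}q_n'G_n)^{-1}\bigr)^{\pm1}\bigr\|
 \le\e^{C_5(n+1)}\qquad\text{for }t\in[t_n,t_{n+1}].
\]
\end{lem}

\begin{proof}
Choose a compact neighbourhood $\mathcal N$ of the identity in $H^-$ such
that $\cQ'\mathcal N$ lies in the big cell. We write inductively
\[
 G_n=v_nm_ng_{t_n}u_n,\qquad v_n\in\mathcal N,\quad m_n\in H^0,\quad u_n\in H,
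\]
starting with identity matrices. Decompose $q_n'v_n=vmw$, with $v,m,w$ in
fixed compact subsets of $H^-,H^0,H$. Put
\[
 m_{n+1}=mm_n,\qquad u_{n+1}=g_{-t_n}m_n^{-1}wm_ng_{t_n}u_n.
\]
Then
\begin{equation}\label{eq:shadow}
 g_{t-t_n}q_n'G_n=(g_{t-t_n}vg_{t_n-t})\,m_{n+1}\,g_tu_{n+1}.
\end{equation}
If $\tau_0$ is large, $v_{n+1}:=g_{\tau_n}vg_{-\tau_n}$ lies in
$\mathcal N$, and the induction continues.

For some $C$ independent of $\tau_0$, we have $\|m_n^{\pm1}\|\le\e^{Cn}$ and
$u_{n+1}u_n^{-1}\in B_{\sigma_n}$, where $\sigma_n=t_n-C(n+1)$. If
$\tau_0\ge C+t_*$, then $\sigma_{n+1}\ge\sigma_n+t_*$. Downward induction
on $n$ gives $u_Nu_n^{-1}\in B_{\sigma_n-t_*}$ for all $N>n$. So $u_N$
converges to some $u$, and
\[
 g_tuu_{n+1}^{-1}g_{-t}\in B_{-C(n+2)-t_*}\qquad\text{for }t\le t_{n+1}.
\]
Together with \eqref{eq:shadow}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
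We construct a tree of sequences $(G_n)$, starting from $G_0=I$. The lattice
$x$ is $O_x(1)$-adapted to the trivial configuration. Given $G_n$, choose
$q_n\in\cQ$ by applying Lemma~\ref{lem:moves} to $G_nx$ and the moves at
time $t_n$. Then apply Lemma~\ref{lem:cruise} to $q_nG_nx$. Among the
elements $w$ it provides, choose a maximal subset $\cA_n$ such that
\[
 w'w^{-1}\notin B_{\tau_n-K(n+1)}\qquad\text{for all distinct }w,w'\in\cA_n.
\]
Here $K$ is a large constant. By maximality and \eqref{eq:volume},
\begin{equation}\label{eq:children}
 \log\#\cA_n\ge(h-c(\bE^n))\tau_n-O_K(n+1).
\end{equation}
Choose $w_n\in\cA_n$ uniformly at random, and put $q_n'=w_nq_n$ and
$G_{n+1}=g_{\tau_n}q_n'G_n$. Let $\nu$ be the distribution of the point $u$
given by Lemma~\ref{lem:shadow}.

The $n$-th step increases $L$ by $O(\log\tau_n)$. Part (i) follows from
\eqref{eq:adapted} and Lemma~\ref{lem:shadow}.

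Suppose that two branches first differ at level $n$. Then
\[
 G_{n+1}'G_{n+1}^{-1}=g_{\tau_n}w_n'w_n^{-1}g_{-\tau_n}
\]
has norm at least $\e^{\alpha_{\min}K(n+1)}$. If their points $u,u'$ lie in
one ball of radius $\e^{-t}$ with $t\ge t_{n+1}$, then
Lemma~\ref{lem:shadow} bounds this norm by $O(\e^{2C_5(n+1)})$. For large
$K$ this is a contradiction.

So for $t\in[t_N,t_{N+1}]$, all branches which end in a given ball $B_tu$
share $w_0,\dots,w_{N-1}$. By \eqref{eq:children},
\[
 -\log\nu(B_tu)\ge\sum_{n<N}(h-c(\bE^n))\tau_n-O(N^2)=(h-\theta)t+o(t),
\]
uniformly in $u$. The mass distribution principle gives (ii).
\end{proof}

\section{Proofs of the theorems and corollaries}\label{sec:proofs}

The \emph{width} of a configuration is $y_\ell-y_1$. If it equals $\delta$,
then $y_1\le-\delta/d$ and $y_\ell\ge\delta/d$. We write $\two E$ for a
configuration with partition $(E,E^c)$. If $|E|=r$, its width changes at the
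rate $-d\,\eta(E)/(r(d-r))$. Exchanges lead from
$\two{\{d-r+1,\dots,d\}}$ to any such $\two E$, and from $\two E$ to
$\two{\{1,\dots,r\}}$.

In case (I) of Lemma~\ref{lem:optimal}, define $\vartheta\in(0,1)$ by
$\vartheta\eta(E^-)+(1-\vartheta)\eta(E^+)=0$. Then
\begin{equation}\label{eq:mean-cost}
 \vartheta\,c(E^-)+(1-\vartheta)\,c(E^+)=c_r.
\end{equation}

\subsection{A cycle inside the window}

\begin{lem}\label{lem:cycle}
Let $2\le k\le d-1$. There is a set $F$ of size $k-1$ with the following
property. Suppose that $0<D\le D'\le2D$ and that $T/D$ is large enough. Then
one can pass from $\two F$ of width $D$ to $\two F$ of width $D'$ in
boundedly many steps, each of length $\gg D$, so that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the block sizes are always $(k-1,d-k+1)$, $(k-1,1,d-k)$ or $(k,d-k)$,
and the width is always $\gg D$;
\item the duration is $T+O(D)$ and the total cost is $c_kT+O(D)$.
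\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: choose the sets.}
Apply Lemma~\ref{lem:optimal} with $r=k$. In case (I) it gives $E^\pm$. We
divide case (II) in two. In case (IIa), all weights in $E^0$ vanish. We then
obtain $E^-$ and $E^+$ by replacing one fixed element of $E^0$ with $d$ and
with $1$, respectively. In case (IIb), some weight in $E^0$ is nonzero, and
we put $E^\pm=E^0$. In all cases we can write
\[
 E^-=F_0\cup\{j_0\},\qquad E^+=F_0\cup\{i_0\},\qquad
 \eta_{j_0}\le\eta_{i_0},
\]
with $|F_0|=k-1$ and $\eta(E^-)\le0\le\eta(E^+)$.

Choose $j\in E^-$ of least weight and $i\in E^+$ of greatest weight, taking
them in $F_0$ when possible. Then $\eta_j<0<\eta_i$. Put
\[
 F=E^-\setminus\{j\},\qquad F^+=E^+\setminus\{i\}.
\]
Exchanges lead from $\two{F^+}$ to $\two F$. Indeed, exchange $i_0$ with
$i$ if they differ, which gives $\two{F_0}$. Then exchange $j$ with $j_0$ if
they differ.

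\smallskip
\noindent\emph{Step 2: change the rank.}
Suppose that the weights in $E^-$ are not all equal. Regroup $\two F$ as
$(F,\{j\},(E^-)^c)$. The middle block has strictly the least slope, so the
upper gap opens and the lower gap closes. When it has closed, regroup to
$\two{E^-}$. Call this the \emph{entry}.

Suppose that the weights in $E^+$ are not all equal. Regroup $\two{E^+}$ as
$(F^+,\{i\},(E^+)^c)$. Now the middle block has strictly the greatest slope.
When the upper gap has closed, regroup to $\two{F^+}$. Call this the
\emph{exit}.

Each of these steps takes time proportional to the initial width, and
multiplies the width by a positive constant.

\smallskip
\noindent\emph{Step 3: case \textup{(I)}.}
Suppose first that both the entry and the exit are available. Perform the
entry, run $\two{E^-}$ for time $\vartheta T$, and exchange $j_0$ with
$i_0$. Run $\two{E^+}$ until the width is such that the exit will end with
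width $D'$. This takes time $(1-\vartheta)T+O(D)$. Perform the exit and pass
to $\two F$. The cost is $c_kT+O(D)$ by \eqref{eq:mean-cost}.

Since $F_0\ne\varnothing$, the weights cannot be constant on both $E^-$ and
$E^+$. Suppose that they are constant on $E^-$. Then $j\in F_0$ and
$j_0\in F$. Keep the partition $(F,\{j\},(E^-)^c)$ for the whole time
$\vartheta T$. Its cost is $c(E^-)$. Its lower gap stays equal to $D$, and
its upper gap grows at the same rate as the width of $\two{E^-}$. After the
exchange of $j_0$ with $i_0$, the lower gap closes in time $\asymp D$, while
the upper gap is still $\asymp T$. Regroup to $\two{E^+}$ and finish as
before.

Suppose instead that the weights are constant on $E^+$. Then $i\in F_0$.
After running $\two{E^-}$ for time $\vartheta T$, regroup to
$(E^-\setminus\{i\},\{i\},(E^-)^c)$. Wait until the lower gap equals $D'$,
which takes time $\asymp D$. Exchange $j_0$ with $i_0$. The new partition
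$(F^+,\{i\},(E^+)^c)$ has cost $c(E^+)$ and a constant lower gap. Its upper
gap closes after time $(1-\vartheta)T+O(D)$. Regroup to $\two{F^+}$, which
has width $D'$, and pass to $\two F$.

\smallskip
\noindent\emph{Step 4: case \textup{(II)}.}
Let $C$ be a large constant. In case (IIa), perform the entry and run
$\two{E^-}$ for time $CD$. Exchange to $\two{E^0}$ and run it for time $T$.
Exchange to $\two{E^+}$, and finish as in the first paragraph of Step~3.
The run of $\two{E^+}$ now takes time $\asymp D$.

In case (IIb), perform the entry, run $\two{E^0}$ for time $T$, and perform
the exit. Here $\eta(F^+)=-\eta_i<0$ and $\eta(F)=-\eta_j>0$. Run
$\two{F^+}$ for time $CD$, which increases the width. Pass to $\two F$ and
run it until the width has decreased to $D'$.

In every case the width is affine on each step and is $\gg D$ at both
ends. This proves (i) and (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

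Let $u\in\cS_{a,b}(x)$ and $R>0$. For large $t$, only ranks $a\le r\le b$
occur in the definition of $\kappa_R(g_tux)$. The upper bound follows from
Proposition~\ref{prop:upper} and Lemma~\ref{lem:constants}(ii).

For the lower bound, put $k=b$ and fix a large $N_0$. Regroup the trivial
configuration to $\two{\{d-k+2,\dots,d\}}$, run it until the width is
$N_0^2$, and exchange to $\two F$. For $N=N_0,N_0+1,\dots$, append the cycle
of Lemma~\ref{lem:cycle} with
\[
 D=N^2,\qquad D'=(N+1)^2,\qquad T=N^3.
\]
For large $N$, the steps of the $N$-th cycle have index $n\asymp N$, length
$O(N^3)$, and $t_n\asymp N^4$. So Proposition~\ref{prop:lower} applies with
$\theta=c_b$. During this cycle, $-f_{b-1}\gg N^2$ and $f_{b+1}\gg N^2$,
whereas the error in part (i) is $O_x(N\log N)$. Since $a\le b-1$, the
measure $\nu$ is carried by $\cS_{a,b}(x)$. Hence
$\dim_H^\eta\cS_{a,b}(x)\ge h-c_b$.

Now pass to dual lattices and reverse the order of the coordinates. This
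replaces $\eta_i$ by $-\eta_{d+1-i}$ and $\Omega_j$ by $\Omega_{d-j}$, so
it preserves $h$ and all $c_r$. It replaces $(a,b)$ by $(d-b,d-a)$. The
induced isomorphism of the expanded groups commutes with conjugation by the
flows, so it preserves the expansion metric up to constants. The bound just
proved therefore also gives
$\dim_H^\eta\cS_{a,b}(x)\ge h-c_{d-a}=h-c_a$. \qed

\subsection{Proof of Theorem~\ref{thm:ranks}}

If $\lambda_r(x)<\e^{-R}$ and $\lambda_{r+1}(x)>\e^R$, then
$\kappa_R(x)=c_r$. For different $r$ these conditions are mutually
exclusive. Proposition~\ref{prop:upper} gives the upper bound
$h-\sum_rp_rc_r$ for both sets.

For the lower bound, we define an \emph{excursion of rank $r$} with
parameters $D\le T$. It starts and ends at the trivial configuration. In
case (I) of Lemma~\ref{lem:optimal}, run $\two{E^-}$ for time $\vartheta T$
and then $\two{E^+}$ for time $(1-\vartheta)T$. In case (II), run
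$\two{\{d-r+1,\dots,d\}}$ until the width is $D$, then $\two{E^0}$ for time
$T$, and then $\two{\{1,\dots,r\}}$ until the width is zero. In either case
the duration is $T+O(D)$ and the cost is $c_rT+O(D)$. The width is at least
$D$ outside a set of times of length $O(D)$.

At stage $N\ge N_0$, perform one excursion of each rank $r$ with $p_r>0$,
using $D=N^2$ and $T=p_rN^3$. Then keep the trivial configuration for time
$(1-\sum_rp_r)N^3$, if this is positive. Proposition~\ref{prop:lower}
applies with $\theta=\sum_rp_rc_r$, and its error at stage $N$ is again
$O_x(N\log N)$. Thus $\nu$-almost every $u$ satisfies
$\mathsf p_r(ux)\ge p_r$ for all $r$.

Fix $r$ and $\varepsilon>0$. Among these points, those with
$\mathsf p_r(ux)\ge p_r+\varepsilon$ form a set which is empty or has
dimension at most $h-\theta-\varepsilon c_r$, by
Proposition~\ref{prop:upper}. This set is $\nu$-null. So $\nu$ is carried by
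the set where all the equalities hold, and that set has Hausdorff dimension
at least $h-\theta$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
Here $h=d$ and $|u_A|_\eta=\|A\|_\infty^{mn/d}$. Euclidean dimensions are
therefore $mn/d$ times the dimensions in the expansion metric. If a set $E$
of size $r$ contains $q$ indices of negative weight, then
\[
 \frac{mn}d\,c(E)=q(m-r+q),\qquad\frac{mn}d\,\eta(E)=\frac{rn}d-q.
\]
Interpolate $q(m-r+q)$ linearly between consecutive integers. By
Lemma~\ref{lem:optimal} and \eqref{eq:mean-cost}, the value at $q=rn/d$ is
$\frac{mn}dc_r$. This value equals
$mn\,r(d-r)/d^2+\{rm/d\}\{rn/d\}$. Now apply Theorem~\ref{thm:ranks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:average}]
The upper bound follows from Proposition~\ref{prop:upper} and
Lemma~\ref{lem:constants}(ii). Since
$\mathsf p_{a,b}\ge\max\{\mathsf p_a,\mathsf p_b\}$, the lower bound follows
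from Theorem~\ref{thm:ranks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Work in a bounded subset of $H$, and put $N=\dim H$. Comparing volumes, a
ball $B_tu$ is covered by $O(\e^{(N\alpha_{\max}-h)t})$ Euclidean balls of
radius $\e^{-\alpha_{\max}t}$. Likewise, a Euclidean ball of radius
$\e^{-\alpha_{\min}t}$ is covered by $O(\e^{(h-N\alpha_{\min})t})$ balls
$B_tu$. With Theorem~\ref{thm:main}, the first covering gives the upper
bound for packing dimension. The second gives the lower bound for Hausdorff
dimension.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection{Euclidean dimension for general weights}

When the flow has at least three eigenvalues, the two bounds in
Corollary~\ref{cor:euclid} differ. Our construction counts the balls of the
expansion metric, but it does not control how they overlap after projection
to the slowly expanded directions. The work \cite{LSST20} on weighted
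singular vectors in $\R^2$ deals with this difficulty in one case.

\medskip
\noindent\textbf{Question.}
What is the Euclidean Hausdorff dimension of $\cS_{a,b}(x)$ for general
weights?

\subsection{Weighted matrices}

For weighted approximation, the matrices $u_A$ form a proper subgroup of
$H$. The comparison with $\SO(d)$ in Lemma~\ref{lem:spherical} needs all of
$H$, and so do the moves in Lemma~\ref{lem:moves}. Our proofs therefore do
not apply to this subgroup.

\medskip
\noindent\textbf{Question.}
Is the codimension of $\cS_{a,b}(\Z^d)$ inside this subgroup, measured in
the expansion metric, still equal to $\min\{c_a,c_b\}$?

\end{document}
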